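\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Lower Bound Theorem for diamond lattices\\ with superlinearly many atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sharp lower bounds on the face numbers of a lattice of rank $d+1$ with the diamond property are known when it has at most $2d$ atoms. We prove sharp bounds that reach order $d^{3/2}$ atoms. If $d=a+b\geq 5$, $1\leq a\leq b$, and $a\leq 1.3\sqrt{d-2}$, then every such lattice with at least $(a+1)(b+1)$ atoms has at least
\[\binom{d+2}{k+2}-\binom{a+1}{k+2}-\binom{b+1}{k+2}\]
elements of rank $k+1$. For $2\leq k\leq b-1$, the only minimizer is the face lattice of the product of an $a$-simplex and a $b$-simplex.
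\end{abstract}

\section{Introduction}\label{sect:intro}
This paper concerns the lower bound problem for diamond lattices, that is, for finite graded lattices in which every interval of length two has four elements. Face lattices of polytopes, of oriented matroids, and of strongly regular CW spheres and pseudomanifolds are all of this kind.

For simple and for simplicial polytopes, the classical lower bounds are due to Barnette \cite{Bar71,Bar73}. For general $d$-polytopes, the problem of minimizing the number of $k$-faces given the number of vertices was raised by Gr\"unbaum \cite[Section 10.2]{Gru}, who conjectured the answer for up to $2d$ vertices. Pineda-Villavicencio, Ugon and Yost \cite{PUY19} proved his conjecture for edges, and Xue \cite{Xue21} proved it for all $k$. The case of $2d+1$ vertices was settled in \cite{PY22} and \cite{Xue22}. Pineda-Villavicencio and Wang \cite{PW25} then reached $3d-1$ vertices, by a proof that uses shellings.

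Without convexity the known range is shorter. Xue \cite{Xue22} treated strongly regular normal pseudomanifolds with up to $2d+1$ vertices, and arbitrary diamond lattices of rank $d+1$ with up to $2d$ atoms. Soon after this point, lattices and polytopes behave differently. Take two Boolean lattices of rank $d+1$ and identify their bottom elements and their top elements. The result has $2d+2$ atoms, $2d+2$ coatoms, and $d^2+d$ edges, whereas a $d$-polytope with $2d+2$ vertices and at least $d+3$ facets has at least $d^2+2d-3$ edges \cite{PW25}.

We show that products of two simplices are nevertheless extremal among all diamond lattices, far beyond the linear range. Write $\Delta^a$ for the $a$-simplex. If $d=a+b$, then $\Delta^a\times\Delta^b$ has $(a+1)(b+1)$ vertices, and its number of $k$-faces is
\[\psi_k(a,b)=\binom{d+2}{k+2}-\binom{a+1}{k+2}-\binom{b+1}{k+2}.\]
For a lattice $L$, let $f_k(L)$ be the number of elements of rank $k+1$. Our two main results are the following.

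\medskip\noindent{\bf Theorem \ref{thm:inequality}} {\em Let $1\leq a\leq b$ and $d=a+b\geq5$, and let $L$ be a diamond lattice of rank $d+1$ with at least $(a+1)(b+1)$ atoms. Then $f_k(L)\geq\psi_k(a,b)$ for $0\leq k\leq 2$. If
\begin{equation}\label{eq:range}
8\binom{a+1}{4}\leq (d-2)^2,
\end{equation}
then $f_k(L)\geq\psi_k(a,b)$ for all $0\leq k\leq d-1$.}

\medskip\noindent{\bf Theorem \ref{thm:equality}} {\em Let $a$, $b$, and $L$ be as above. Suppose that $f_2(L)=\psi_2(a,b)$, or that \eqref{eq:range} holds and $f_k(L)=\psi_k(a,b)$ for some $2\leq k\leq b-1$. Then $L$ is the face lattice of $\Delta^a\times\Delta^b$.}

\medskip
Since $\binom{a+1}{4}\leq a^4/24$, condition \eqref{eq:range} holds whenever $a\leq1.3\sqrt{d-2}$. So the theorems give the componentwise minimal $f$-vector at each of the vertex numbers $2d,\ 3d-3,\ 4d-8,\ 5d-15,\dots$, up to about $1.3\,d^{3/2}$. This is not a complete solution of the lower bound problem for lattices: we do not determine the minimum between these vertex numbers, and for $k\geq3$ we have not been able to remove \eqref{eq:range}.

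The proof does not use induction on facets. We count $2$-faces vertex by vertex, and find that a lattice other than the product has a surplus of $2$-faces of order $d^2$. Wegner's extension \cite{Weg} of the Kruskal--Katona theorem then carries the bound to all higher dimensions. That theorem is not sharp for products in general, but under \eqref{eq:range} the surplus makes up for the loss.

\section{Background and Preliminaries}\label{sect:prelim}
Throughout, $L$ is a {\bf diamond lattice} of rank $d+1$, with bottom $\hat0$ and top $\hat1$, and $d\geq3$. Intervals of $L$ and the dual of $L$ are again diamond lattices. We use the language of polytopes. An element of rank $k+1$ is a {\bf $k$-face} and has dimension $k$. Faces of dimension $0$, $1$, and $d-1$ are {\bf vertices}, {\bf edges}, and {\bf facets}. We say that $F$ contains $G$ if $G\leq F$. Every edge contains exactly two vertices and is their join. These two vertices are {\bf adjacent}, and $\deg v$ is the number of edges containing $v$.

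\begin{lemma}[{\cite[Section 3]{Xue22}}]\label{lem:boolean}
A diamond lattice of rank $r$ has at least $\binom ri$ elements of rank $i$. If it has exactly $r$ atoms or exactly $r$ coatoms, then it is Boolean.
\end{lemma}

Applied to $[v,\hat1]$, the lemma shows that $\deg v\geq d$ for every vertex $v$, and hence
\begin{equation}\label{eq:edges}
f_1(L)\geq \tfrac d2\, f_0(L).
\end{equation}
It also shows that $\deg v=d$ if and only if $v$ lies in exactly $d$ facets, and that $[v,\hat1]$ is then Boolean. We call $L$ {\bf simple} if this holds for all $v$.

In a diamond lattice, an element of rank at least two covers two distinct elements, and it is their join. By induction, every element is the join of the atoms below it. Dually, it is the meet of the coatoms above it.

\begin{lemma}\label{lem:newedges}
If $v$ is a vertex and $v\leq G\leq F$, then at least $\dim F-\dim G$ edges at $v$ lie in $F$ but not in $G$.
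\end{lemma}
\begin{proof}
Every element of $[v,F]$ is a join of atoms of this interval. So each step of a maximal chain from $G$ to $F$ adds a new edge at $v$.
\end{proof}

Finite sets of positive integers of a fixed size are ordered {\bf colexicographically}: $S$ precedes $S'$ if the largest element of their symmetric difference lies in $S'$. Wegner \cite{Weg} proved that the rank numbers of a diamond lattice satisfy the Kruskal--Katona inequalities \cite{Kru,Kat}; see also \cite[Theorem 1.2]{Nev}. Applied to the dual of $L$, his result reads as follows.

\begin{theorem}[Wegner]\label{thm:wegner}
For each $0\leq k\leq d$, take the first $f_k(L)$ sets of size $d-k$ in colexicographic order. Together these sets form a simplicial complex $K(L)$.
\end{theorem}

For an integer $0\leq y\leq d+1$, let $\mathcal S_k(y)$ consist of the $(d-k)$-subsets of $\{1,\dots,d+2\}$ that do not contain the whole set $\{y+1,\dots,d+2\}$. This family is an initial segment of the colexicographic order. Passing to complements shows that its size is
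\[\sigma_k(y)=\binom{d+2}{k+2}-\binom{y}{k+2}.\]

\begin{lemma}\label{lem:shadow}
Let $0\leq j\leq k\leq d-1$. If $f_j(L)\geq\sigma_j(y)$, then $f_k(L)\geq\sigma_k(y)$.
\end{lemma}
\begin{proof}
The hypothesis says that $\mathcal S_j(y)\subseteq K(L)$. A member of $\mathcal S_k(y)$ misses some element of $\{y+1,\dots,d+2\}$, so it extends to a member of $\mathcal S_j(y)$ that misses the same element. Hence $\mathcal S_k(y)\subseteq K(L)$.
\end{proof}

\section{The proof of the inequality}\label{sect:inequality}
Two quantities will measure how far $L$ is from a product of two simplices. The first is the {\bf excess}
\[\xi(L)=\sum_v(\deg v-d),\]
which was studied for polytopes in \cite{PUY18}. For the second, call two vertices $u$ and $v$ {\bf remote} if $\dim(u\vee v)\geq3$, and let $\omega(L)$ be the number of ordered remote pairs. Put
\[g(n)=\frac{n\,(2d^2-d+1-n)}{12}.\]
Each vertex of $\Delta^a\times\Delta^b$ lies in $ab$ squares and $\binom d2-ab$ triangles. With $n_0=(a+1)(b+1)=ab+d+1$, this gives
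\begin{equation}\label{eq:psi2}
\psi_2(a,b)=n_0\left(\frac13\binom d2-\frac{ab}{12}\right)=g(n_0).
\end{equation}

The following count is the basis of the proof.

\begin{proposition}\label{prop:twofaces}
If $L$ has $n$ vertices, then
\[f_2(L)\geq g(n)+\frac{(2d-1)\,\xi(L)+\omega(L)}{12}.\]
\end{proposition}
\begin{proof}
Write $|R|$ for the number of vertices of a $2$-face $R$. Fix a vertex $v$, let $\mathcal R_v$ be the set of $2$-faces containing $v$, and let $w(v)$ be the number of vertices remote from $v$.

By the diamond property, each $R\in\mathcal R_v$ contains exactly two edges at $v$. By Lemma \ref{lem:boolean}, each edge lies in at least $d-1$ faces of dimension two. Therefore
\begin{equation}\label{eq:Rv}
\#\mathcal R_v\geq\tfrac12(d-1)\deg v.
\end{equation}
If $R\in\mathcal R_v$ contains a vertex $u$ adjacent to $v$, then it contains the edge $u\vee v$. So $R$ has exactly $|R|-3$ vertices that are neither equal nor adjacent to $v$. For each such vertex $u$ we have $u\vee v=R$. Sorting the vertices $u\neq v$ by the dimension of $u\vee v$, we obtain
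\begin{equation}\label{eq:budget}
\sum_{R\in\mathcal R_v}(|R|-3)=n-1-\deg v-w(v).
\end{equation}
Every positive integer $s$ satisfies $(s-3)(s-4)\geq0$, or equivalently $\frac1s\geq\frac13-\frac{s-3}{12}$. Together with \eqref{eq:Rv} and \eqref{eq:budget}, this yields
\[\sum_{R\in\mathcal R_v}\frac1{|R|}\geq\frac{(d-1)\deg v}{6}-\frac{n-1-\deg v-w(v)}{12}=\frac{(2d-1)\deg v-(n-1)+w(v)}{12}.\]
Now sum over $v$. The left-hand sides add up to $f_2(L)$, while $\sum_v\deg v=dn+\xi(L)$ and $\sum_vw(v)=\omega(L)$.
\end{proof}

Next we show that neither $\xi(L)$ nor $\omega(L)$ can be small and positive. For polytopes, the following lemma is the excess theorem of Pineda-Villavicencio, Ugon and Yost \cite{PUY18}. They count edges along two facets that meet in a face smaller than a ridge, and we extend that count to any number of facets.

\begin{lemma}\label{lem:excess}
If $L$ is not simple, then $\xi(L)\geq d-2$.
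\end{lemma}
\begin{proof}
Call a set of $t$ facets \emph{deficient} if its meet has dimension $j$ with $0\leq j<d-t$.

Suppose first that a deficient set exists. Take a smallest one, $H_1,\dots,H_t$, and let $G$ be its meet and $j=\dim G$. Clearly $t\geq2$. By minimality, each face $G_i=\bigwedge_{l\neq i}H_l$ has dimension at least $d-t+1$. Moreover $G_i\wedge G_l=G$ for $i\neq l$. By Lemma \ref{lem:newedges}, a vertex $v$ of $G$ lies in at least $j$ edges of $G$ and, for each $i$, in at least $d-t+1-j$ edges of $G_i$ that are not in $G$. All these edges are distinct, so
\[\deg v-d\geq j+t(d-t+1-j)-d=(t-1)(d-t-j).\]
The face $G$ has at least $j+1$ vertices, and hence $\xi(L)\geq(j+1)(t-1)(d-t-j)$. The three factors are positive integers with sum $d$, so their product is at least $d-2$.

Now suppose that no set of facets is deficient. We show that $L$ is simple. Let $v$ be a vertex, and let $H_1,\dots,H_t$ be an inclusion-minimal set of facets with meet $v$. In whatever order we list them, the partial meets decrease strictly, so any $s$ of them meet in dimension at most $d-s$. As there is no deficient set, that dimension is exactly $d-s$. In particular $t=d$, and $E_i=\bigwedge_{l\neq i}H_l$ is an edge at $v$ that does not lie in $H_i$.

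Let $H$ be any facet containing $v$. For $i\neq l$, the $2$-face $R=\bigwedge_{p\neq i,l}H_p$ has exactly two edges at $v$, namely $E_i$ and $E_l$. The face $H\wedge R$ contains $v$ and is the meet of at most $d-1$ facets, so it has positive dimension. Thus $H$ contains $E_i$ or $E_l$. It follows that $H$ contains at least $d-1$ of the edges $E_1,\dots,E_d$, say $E_2,\dots,E_d$. The joins $E_2\vee\dots\vee E_s$ increase strictly with $s$, because $H_s$ contains $E_2,\dots,E_{s-1}$ but not $E_s$. So $E_2\vee\dots\vee E_d$ has dimension at least $d-1$. It lies in both $H$ and $H_1$, and therefore $H=H_1$. Hence $v$ lies in exactly $d$ facets.
\end{proof}

\begin{lemma}\label{lem:remote}
Let $d\geq5$, and let $L$ be simple with more than $d+1$ vertices. Then either $\omega(L)\geq2(d-2)^2$, or $L$ is the face lattice of a product of two simplices.
\end{lemma}
\begin{proof}
Identify each vertex with the set of $d$ facets that contain it. Since all intervals $[v,\hat1]$ are Boolean, the faces containing a vertex $A$ correspond to the subsets of $A$. This has two consequences.
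\begin{enumerate}
\item[(1)] For every vertex $A$ and every $x\in A$, exactly one other vertex contains $A\setminus\{x\}$. We call it the \emph{neighbor of $A$ across $x$}.
\item[(2)] Vertices $A$ and $B$ are remote if and only if $|A\setminus B|\geq3$.
\end{enumerate}

Suppose that $A$ and $B$ are remote, and fix three elements of $A\setminus B$. Let $N_A$ consist of $A$ and its neighbors across the other $d-3$ elements of $A$. All $d-2$ members of $N_A$ contain the three fixed elements, so they are remote from $B$. This argument applies to every remote pair. So a vertex that is remote from some vertex is remote from at least $d-2$ vertices. Define $N_B$ symmetrically. A common member of $N_A$ and $N_B$ would force $|A\setminus B|\leq2$, so these sets are disjoint. We have found $2(d-2)$ vertices, each remote from at least $d-2$ others, and thus $\omega(L)\geq2(d-2)^2$.

From now on assume that there are no remote pairs. As $L$ has more than $d+1$ vertices, it has two non-adjacent vertices $A$ and $B$. Then $|A\setminus B|=2$, and $Z=A\cup B$ has $d+2$ elements. Let $\Gamma$ be the graph on the node set $Z$ whose edges are the pairs $Z\setminus C$, where $C$ runs over the vertices of $L$ with $C\subseteq Z$. It has the disjoint edges $e=Z\setminus A$ and $e'=Z\setminus B$.

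Let $l\in Z\setminus(e\cup e')$. The neighbor of $A$ across $l$ is not remote from $B$, so it cannot miss all three elements of $e\cup\{l\}\subseteq B$. It is therefore obtained from $A$ by replacing $l$ with an element of $e$. The same holds with $A$ and $B$ interchanged. In terms of $\Gamma$:
\begin{enumerate}
\item[(3)] Every node outside $e\cup e'$ is joined to an endpoint of $e$ and to an endpoint of $e'$.
\end{enumerate}
In particular, $\Gamma$ has no isolated nodes.

We claim that every vertex of $L$ is a subset of $Z$. Suppose that a vertex $C$ has an element $z\notin Z$, and put $T=Z\setminus C$, so that $|T|\geq3$. By (2), every edge $\varepsilon$ of $\Gamma$ satisfies $|T\setminus\varepsilon|\leq2$. If $|T|\geq4$, then $T$ has four elements and contains every edge of $\Gamma$. This is impossible, because $\Gamma$ has $d+2>4$ nodes and none is isolated. Therefore
\begin{equation}\label{eq:cover}
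|T|=3,\qquad C=(Z\setminus T)\cup\{z\},\qquad T\text{ meets every edge of }\Gamma.
\end{equation}
For each $l\in Z\setminus T$, the neighbor of $C$ across $l$ also contains $z$, so \eqref{eq:cover} applies to it. Its triple is obtained from $T$ by replacing one element with $l$. There are $d-1\geq4$ choices of $l$, so two of them, $l_1$ and $l_2$, replace the same element $l_0$. Write $T=\{x,y,l_0\}$. Each of the three triples $\{x,y,l_i\}$ meets every edge of $\Gamma$. No edge contains all of $l_0,l_1,l_2$, so $\{x,y\}$ meets every edge. We may assume that $x\in e$ and $y\in e'$.

At most two of $l_0,l_1,l_2$ lie in $e\cup e'$; let $l$ be one that does not. By (3), and because $\{x,y\}$ meets every edge, both $\{l,x\}$ and $\{l,y\}$ are edges of $\Gamma$. Then the $(d-1)$-set $Z\setminus\{x,y,l\}$ lies in three different vertices, obtained by adding $y$, $x$, or $z$ to it. This contradicts (1) and proves the claim.

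Now (1) says that any three nodes of $\Gamma$ span either no edge or exactly two edges. Fix an edge $\{p,q\}$, and let $P$ and $Q$ be the sets of nodes joined to $q$ and to $p$, respectively. Then $P$ and $Q$ partition $Z$, and neither spans an edge. For $p'\in P\setminus\{p\}$ and $q'\in Q$, the triple $\{p,p',q'\}$ shows that $p'$ is joined to $q'$. So $\Gamma$ is complete bipartite, and the vertices of $L$ are the sets obtained from $Z$ by deleting one element of $P$ and one of $Q$. These are the vertex-facet incidences of $\Delta^{|P|-1}\times\Delta^{|Q|-1}$, and they determine $L$.
\end{proof}

Combining these results gives the surplus of $2$-faces mentioned in the introduction.

\begin{proposition}\label{prop:gap}
Let $1\leq a\leq b$ and $d=a+b\geq5$. Suppose that $L$ has at least $(a+1)(b+1)$ vertices and is not the face lattice of $\Delta^a\times\Delta^b$. Then
\[f_2(L)\geq\binom{d+2}{4}\qquad\text{or}\qquad f_2(L)>\psi_2(a,b)+\frac{(d-2)^2}{8}.\]
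\end{proposition}
\begin{proof}
Let $n=f_0(L)$ and $n_0=(a+1)(b+1)$. If $n\geq(d+1)(d+2)/3$, then $f_1(L)\geq\binom{d+2}{3}$ by \eqref{eq:edges}. Lemma \ref{lem:shadow} with $y=0$ gives the first alternative.

Next let $n_0<n<(d+1)(d+2)/3$. The function $g$ increases up to $(2d^2-d+1)/2$, which exceeds $(d+1)(d+2)/3$. Using Proposition \ref{prop:twofaces}, equation \eqref{eq:psi2}, and $n_0\leq(d+2)^2/4$, we get
\[f_2(L)-\psi_2(a,b)\geq g(n_0+1)-g(n_0)=\frac{2d^2-d-2n_0}{12}\geq\frac{(d-2)^2}{8}+\frac{3d-8}{12}>\frac{(d-2)^2}{8}.\]

Finally, let $n=n_0$. A $d$-dimensional product of two simplices is determined by its number of vertices, so $L$ is not the face lattice of any such product. By Lemmas \ref{lem:excess} and \ref{lem:remote}, either $\xi(L)\geq d-2$ or $\omega(L)\geq2(d-2)^2$. In both cases Proposition \ref{prop:twofaces} gives $f_2(L)-\psi_2(a,b)\geq(d-2)^2/6>(d-2)^2/8$.
\end{proof}

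We can now deduce the lower bound.

\begin{theorem}\label{thm:inequality}
Let $1\leq a\leq b$ and $d=a+b\geq5$, and let $L$ be a diamond lattice of rank $d+1$ with at least $(a+1)(b+1)$ atoms. Then $f_k(L)\geq\psi_k(a,b)$ for $0\leq k\leq2$. If \eqref{eq:range} holds, then $f_k(L)\geq\psi_k(a,b)$ for all $0\leq k\leq d-1$.
\end{theorem}
\begin{proof}
We may assume that $L$ is not the face lattice of $\Delta^a\times\Delta^b$. The case $k=0$ is the hypothesis. The case $k=1$ follows from \eqref{eq:edges}, since the product is simple. As $b\geq3$, we have $\binom{b+1}{4}>0$, and so both alternatives of Proposition \ref{prop:gap} give
\begin{equation}\label{eq:strict1}
f_2(L)>\psi_2(a,b).
\end{equation}

Now assume \eqref{eq:range}. Then
\[\psi_2(a,b)+\frac{(d-2)^2}{8}\geq\psi_2(a,b)+\binom{a+1}{4}=\sigma_2(b+1).\]
Also $\binom{d+2}{4}>\sigma_2(b+1)$. Thus both alternatives of Proposition \ref{prop:gap} give
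\begin{equation}\label{eq:strict2}
f_2(L)>\sigma_2(b+1).
\end{equation}
By Lemma \ref{lem:shadow}, for all $2\leq k\leq d-1$,
\[f_k(L)\geq\sigma_k(b+1)=\psi_k(a,b)+\binom{a+1}{k+2}\geq\psi_k(a,b).\qedhere\]
\end{proof}

\section{Treatment of equality}\label{sect:equality}
For every lattice other than the product, the inequalities \eqref{eq:strict1} and \eqref{eq:strict2} are strict. To identify the minimizers, it remains to see when Lemma \ref{lem:shadow} preserves strictness.

\begin{theorem}\label{thm:equality}
Let $a$, $b$, and $L$ be as in Theorem \ref{thm:inequality}. Suppose that $f_2(L)=\psi_2(a,b)$, or that \eqref{eq:range} holds and $f_k(L)=\psi_k(a,b)$ for some $2\leq k\leq b-1$. Then $L$ is the face lattice of $\Delta^a\times\Delta^b$.
\end{theorem}
\begin{proof}
Assume that $L$ is not this face lattice. Then $f_2(L)\neq\psi_2(a,b)$ by \eqref{eq:strict1}.

Suppose that \eqref{eq:range} holds, and let $2\leq k\leq b-1$. By \eqref{eq:strict2}, the complex $K(L)$ contains $\mathcal S_2(b+1)$ and also the next $(d-2)$-set $S$ in colexicographic order. Since $\sigma_2(b+1)<\binom{d+2}{4}$, the set $S$ lies in $\{1,\dots,d+2\}$, and so it contains $Y=\{b+2,\dots,d+2\}$. We have $|Y|=a+1\leq d-k$. Hence there is a $(d-k)$-set $S'$ with $Y\subseteq S'\subseteq S$. This set belongs to $K(L)$ but not to $\mathcal S_k(b+1)$. By the proof of Lemma \ref{lem:shadow}, $K(L)$ also contains all of $\mathcal S_k(b+1)$. Therefore $f_k(L)>\sigma_k(b+1)\geq\psi_k(a,b)$.
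\end{proof}

\begin{remark}
Uniqueness can fail outside the range $2\leq k\leq b-1$. For $d=5$, the lattice built from two Boolean lattices in the introduction has $12$ vertices and $30$ edges, as does $\Delta^2\times\Delta^3$. If $a\leq b-2$ and $k\geq b$, then $\Delta^{a+1}\times\Delta^{b-1}$ has more vertices than $\Delta^a\times\Delta^b$, and both have $\binom{d+2}{k+2}$ faces of dimension $k$.
\end{remark}

\begin{remark}
When $d$ is fixed and the number of vertices is large, the minimizers need not be polytopes. Let $m\geq d+1$ be an integer, and suppose that $f_0(L)\geq\frac2d\binom{m}{d-1}$. By \eqref{eq:edges}, $K(L)$ contains all $(d-1)$-subsets of $\{1,\dots,m\}$, and so
\[f_k(L)\geq\binom{m}{d-k}\qquad\text{for }1\leq k\leq d-1.\]
By Keevash's existence theorem for designs \cite{Kee}, for infinitely many $m$ there is a family of $d$-subsets of $\{1,\dots,m\}$ that covers every $(d-1)$-subset exactly twice. Take the simplicial complex generated by this family, add a top element, and dualize. The result is a diamond lattice that attains all of these bounds. It has $m$ facets and order $m^{d-1}$ vertices, so for large $m$ it is not the face lattice of a polytope, by the Upper Bound Theorem \cite{McM}.
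\end{remark}

\end{document}
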